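# Switching times and rattling for the lattice heat equation with relay hysteresis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gurevich and Tikhomirov studied the lattice equation $\dot u_n=\Delta u_n+\mathcal H(u_n)$, $u_n(0)=-cn^2$, where the relay $\mathcal H$ switches from $h_1$ to $-h_2$ at the threshold $0$. For $h_2=0$ they proved that the switching times satisfy $t_n=an^2+O(\sqrt n)$, under a hypothesis that must be checked numerically for each value of $h_1/c$. We remove this hypothesis and find the next two terms explicitly. We also prove their conjectures on the density of switching nodes and on the propagation law when $h_2\ge 2h_1$ and $h_1/c$ is close to $2$.

## 1. Introduction

Let $h_1>2c>0$ and $h_2\ge0$. Write $\nabla u_n=u_{n+1}-u_n$ and $\Delta u_n=u_{n+1}-2u_n+u_{n-1}$, and consider
$$\dot u_n=\Delta u_n+\mathcal H(u_n),\qquad u_n(0)=-cn^2,\qquad n\in\mathbb Z .$$
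The relay $\mathcal H(u_n)$ equals $h_1$ until the first time $t_n\in[0,\infty]$ at which $u_n=0$, and equals $-h_2$ from then on. Node $n$ *switches* if $t_n<\infty$. There is a unique solution of at most exponential growth. It is even in $n$, and finitely many nodes switch in bounded time ([1, Theorem 2.5], [2, Theorem 2.1]).

Let $\Gamma(x,t)=(4\pi t)^{-1/2}e^{-x^2/4t}$ and $H(x)=\Gamma(1-x,a(1-x^2))$, where $a>0$ is the unique root of
$$1-\frac{2c}{h_1}=\int_{-1}^1H(x)\,dx=\int_0^\infty\frac{2\Gamma(y,1)}{1+ay^2}\,dy=\frac{\sqrt\pi}{2\sqrt a}\,e^{1/(4a)}\operatorname{erfc}\frac1{2\sqrt a}.\tag{1}$$
The second equality is the substitution $ay^2=(1-x)/(1+x)$. This is the constant $a$ of [1]. It tends to $\infty$ as $h_1/c\downarrow2$.

On numerical evidence, Gurevich and Tikhomirov [1, 2] conjectured that the switching nodes have density $h_1/(h_1+h_2)$, a pattern they call *rattling*. They also conjectured that these nodes satisfy $t_n=an^2+O(\sqrt n)$ if $h_2=0$, and $t_n=an^2+O(n)$ if $h_2>0$.

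### Previous results

To my knowledge, the best results are the following. Both are conditional.

* **$h_2=0$** ([1, Theorem 3.2]). Suppose there is an "admissible" number $E$: the first $n_0(E)$ switchings obey explicit bounds, where $n_0(E)$ is determined by twelve inequalities. Then all nodes switch, $|t_n-an^2|\le E\sqrt n$ for $n>n_0(E)$, and $\nabla u_n(t_n)=-\frac34h_1+O(n^{-1/2})$. The hypothesis was checked numerically for fifteen values of $h_1/c$.
* **$h_2>0$** ([2, Theorem 3.1]). Suppose that the whole infinite pattern is quasi-uniform, that $t_n=a'n^2+O(n)$ for some $a'$, and that $t_n-t_k\ge\varepsilon_0(n^2-k^2)$ for switching nodes $|k|<n$ with $n$ large. Then $a'=a$ and the density is $h_1/(h_1+h_2)$.

The later paper [3] concerns the spatially continuous problem.

### New results

**Theorem A.** *Let $h_2=0$ and let $h_1>2c>0$ be arbitrary. Every node switches, $t_n$ is eventually strictly increasing, and as $n\to\infty$*
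$$t_n=an^2+\kappa\sqrt n+\kappa_0+O(n^{-1/2}),$$
*where*
$$\kappa=\frac{\sqrt{2a/\pi}\;\zeta(-\frac12)}{\int_{-1}^1|x|^{1/2}H(x)\,dx}<0,\qquad \kappa_0=\frac{h_1+c/a}{24(h_1-2c)}-\frac18 .$$
*Moreover, $\nabla u_n(t_n)=-\frac34h_1+O(n^{-1/2})$.*

In particular, the order $\sqrt n$ of the error term in [1] is exact.

**Theorem B.** *Fix the ratio $h_2/h_1\ge2$, rational or irrational. There are $\delta,C>0$ such that, whenever $2<h_1/c<2+\delta$,*
$$\Big|\#\{1\le k\le n:\ t_k<\infty\}-\frac{h_1}{h_1+h_2}\,n\Big|\le C\qquad\text{for all }n\ge1,$$
*and every switching node satisfies $\big|\sqrt{t_n/a}-|n|\big|\le C$. In particular $t_n=an^2+O(n)$.*

This appears to be the first unconditional proof of rattling for any $h_2>0$. The remaining parameters with $h_2>0$ are not treated here. Nor is the conjectured eventual periodicity of the pattern for rational $h_2/h_1$.

We compare $u$ with a self-similar solution of an obstacle problem and blow up the difference at the front. The limit is a heat equation with point sources that jump when the solution touches zero. Lemma 3 bounds its solution after a contact *independently of the past*, and this replaces the numerical verification in [1]. The differencing device in Section 4 is taken from [1].

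## 2. Tools

Dividing $u,c,h_1,h_2$ by $h_1$, we assume $h_1=1$. Put
$$w=-u,\qquad \beta=1-2c,\qquad \rho=1+h_2,\qquad \chi_n(t)=\mathbf 1_{t\ge t_n}.$$
Let $P_t=e^{t\Delta}$, with kernel $p_n(t)=e^{-2t}I_n(2t)$. Put $y_n(t)=\int_0^tp_n$ and $Y(x,t)=\int_0^t\Gamma(x,r)\,dr$. Then
$$\dot w=\Delta w-1+\rho\chi,\qquad w_n(t)=cn^2-\beta t+\rho\sum_{t_k\le t}y_{n-k}(t-t_k).\tag{2}$$
The maximum principle on the finite set of switched nodes gives $w\ge0$.

We use the following facts, uniform in $n$ ([4]; see also [1, Proposition 4.1]):
$$|\partial_t^jp_n|\le C_j(1+t)^{-j-1/2},\qquad |\nabla p_n|\le C(1+t)^{-1},\qquad |\nabla y_n|\le\tfrac12,\tag{3}$$
and, for $t\ge1$,
$$\partial_t^j\big(p_n(t)-\Gamma(n,t)\big)=O(t^{-j-3/2}),\qquad y_n(t)=Y(n,t)+\Big(\frac{n^2}{48t}-\frac18\Big)\Gamma(n,t)+O(t^{-3/2}).\tag{4}$$
The last bound in (3) holds because $-\nabla y_n=\sum_{m>n}p_m$ for $n\ge0$. Also, $p_n(t)$ decreases in $|n|$, and $p_n(t)/p_0(t)$ is nondecreasing in $t$ [5].

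In this section, constants may depend on $\rho$ and on a positive lower bound for $a$, but not otherwise on $a$.

### 2.1. The reference solution

Put $S(t)=\sqrt{t/a}$ and $\Theta(t)=1/S'(t)=2aS(t)$. Thus $\Theta$ is the time the front $S$ needs to cross one site. The *lag* of a switching node is $\lambda_k=S(t_k)-|k|$. Define
$$W(x,t)=cx^2-\beta t+\int_{-S(t)}^{S(t)}Y(x-\xi,t-a\xi^2)\,d\xi,$$
so that $W_t=W_{xx}-\mathbf 1_{|x|>S}$.

The function $W_t$ is a continuous even function of $x/\sqrt t$. It is caloric off $|x|=S$, vanishes on $|x|=S$ by (1), and tends to $-\beta$ at infinity. Hence $W_t=0$ for $|x|\le S$, and
$$W_t=-\beta+\beta\,\frac{\operatorname{erfc}(|x|/2\sqrt t)}{\operatorname{erfc}(1/2\sqrt a)}\qquad(|x|>S).$$
This is the classical self-similar solution of the supercooled Stefan problem. It is convex for $x>S$, with slope $-1/\Theta$ at $S+$ by (1). Consequently $W_{txx}(\cdot,t)$ is a measure of total variation $4/\Theta$, and
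$$-\min\{\beta,(|x|-S)_+/\Theta\}\le W_t\le0,\qquad c\,(|x|-S)_+^2\le W\le\tfrac12(|x|-S)_+^2 .\tag{5}$$

Let $\Lambda(x)=(1-|x|)_+$, and set
$$\chi^*_n=(\Lambda*\mathbf 1_{[-S,S]})(n),\qquad f=\rho\chi-\chi^*,\qquad v(t)=\int_0^tP_{t-r}f(r)\,dr,$$
$$D(t)=\tfrac12\sum_nf_n(t)=\tfrac\rho2\,\#\{k:t_k\le t\}-S(t).$$

**Lemma 1.** *We have $w_n=W(n,\cdot)+v_n+\omega_n$, with $|\omega|\le C$ and $|\dot\omega|\le C/\Theta$. Moreover $v\ge-C$. There is $C_0\ge1$ such that every switching node satisfies $v_k(t_k)\le C$ and $\lambda_k\ge-C_0$.*

*Proof.* Since $\Delta W(n)=(\Lambda*W_{xx})(n)$, the remainder $\omega$ has zero initial data and source $g=\Lambda*W_t-W_t$. The bound on $W_{txx}$ gives $\|g(t)\|_{\ell^1}\le C/\Theta(t)$. Duhamel's formula and (3) give the bounds on $\omega$ and on $\dot\omega=\Delta\omega+g$.

Where $|n|\le S+1$, we have $v\ge-W-\omega\ge-C$. Elsewhere $f\ge0$, so the maximum principle gives $v\ge-C$ everywhere. At $(k,t_k)$ we have $W+v+\omega=0$. Thus $v\le C$ and $W\le C$ there, and (5) bounds the lag from below. ∎

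### 2.2. A velocity estimate

Given $T$, let $\tilde w$ be defined by (2) with the sum restricted to $t_k<T$. It is the solution with all switchings from time $T$ on suppressed. Note that
$$\Delta w_n(T)=1-\rho\chi_n(T-)+\dot{\tilde w}_n(T).\tag{6}$$

**Lemma 2.** *Let $Q\ge1$ and $s=S(T)\ge1/Q$, and let $\Theta=\Theta(T)$ be large. Suppose there is a lattice function $\Pi$, absolutely continuous in time, with $\Pi(0)=0$ and*
$$\|f+\Delta\Pi\|_1+\|\dot\Pi\|_1\le Q(1+t^{-1/2})\qquad(0<t<T).$$
*Put $\theta=\min\{\Theta,T/2\}$. The following hold with constants depending on $Q$.*

*(i) For $T\le t\le T+\Theta$ and $|n|\le s+\sqrt\Theta$,*
$$\dot{\tilde w}_n(t)=\rho\sum_{T-\theta<t_k<T}p_{n-k}(t-t_k)+O(\Theta^{-1/2}).$$

*(ii) There is $\eta_0>0$ such that, if distinct positive nodes $k,l$ switch at times $T$ and $T+r$ with $0\le r\le\eta_0\Theta$, then*
$$w_l(T)+y_{l-k}(r)\le Cr\,\Theta^{-1/2},\qquad r\le C(l-k)^2 .$$

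*Proof.* (i) Note that $\theta\asymp\Theta$. Put $b=f+\Delta\Pi$ and $z=v-\Pi$. Then $\dot z-\Delta z=b-\dot\Pi$ and $\dot v=\Delta z+b$. By (3), $\|P_r\dot v(T-\theta)\|_\infty\le C\Theta^{-1/2}$ for $r\ge\theta$.

Apply Duhamel's formula to the time derivative of $\tilde w-W-\omega$, starting at $T-\theta$. The jumps of $\chi$ give the displayed sum. The source $-\dot\chi^*$ has $\ell^1$ norm $O(1/\Theta)$ and contributes $O(\Theta^{-1/2})$. Finally, $W_t$ and $\dot\omega$ are $O(\Theta^{-1/2})$ in the stated region.

(ii) By (2) and (i),
$$0=w_l(T+r)\ge w_l(T)-Cr\Theta^{-1/2}+y_{l-k}(r).$$
Also $y_{l-k}(r)\ge\sqrt{r/\pi}-C|l-k|$ and $r\Theta^{-1/2}\le\sqrt{\eta_0r}$. For small $\eta_0$ this gives the second bound. ∎

### 2.3. The problem at the front

Take times $T$ with $\Theta=\Theta(T)\to\infty$, and put $s=S(T)$. The *blow-up* of a lattice function $z$ is
$$(\xi,\tau)\mapsto\Theta^{-1/2}z_{\lfloor s+\xi\sqrt\Theta\rfloor}(T+\Theta\tau).$$
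Suppose that $|z_n|\le C(\sqrt\Theta+|n-s|)$ and $\|\dot z-\Delta z\|_1\le C(1+t^{-1/2})$ on each bounded $\tau$-interval. Duhamel's formula started at $\tau=-A$, with (3) and (4), shows that a subsequence converges locally uniformly. The limit is continuous and solves the heat equation with the weak limit of the source.

For $\ell\in[0,\infty]$ put $G(r)=\Gamma(0,r)+\Gamma(2\ell,r)$. Terms involving $\ell$ are omitted when $\ell=\infty$.

**Lemma 3.** *Let $Z$ be continuous, bounded on each half-plane $\tau\le\tau_0$, and even about $\xi=-\ell$ if $\ell<\infty$. Suppose*
$$Z_\tau=Z_{\xi\xi}+\mathcal D(\tau)(\delta_0+\delta_{-2\ell}),$$
*with $\mathcal D$ locally of bounded variation. Put $\phi=Z(0,\cdot)$, and assume that $\phi\ge0$ for $\tau\le0$ and $\phi(0)=0$. Then $\gamma=Z_\xi(0+,0)$ satisfies*
$$0\le\gamma\le-\mathcal D(0-)\le2.9\,\gamma,\tag{7}$$
*and*
$$\phi(\tau)\le\int_0^\tau G(\tau-r)\big(\mathcal D(r)-\mathcal D(0-)\big)\,dr\qquad(\tau>0).\tag{8}$$
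*If $\ell=\infty$, then also $-\mathcal D(0-)=2\gamma$, $Z(\xi,0)\le\gamma|\xi|$, and $Z\le\sup\phi$.*

*Proof.* On each component of $\mathbb R\setminus\{0,-2\ell\}$, the bounded solution $Z$ is the Poisson integral of $\phi$. The kernel of a half-line is $q(x,r)=x\nu(r)e^{-x^2/4r}$, where $\nu(r)=(4\pi r^3)^{-1/2}$. By monotone convergence,
$$\gamma=\int_0^\infty\nu(r)\phi(-r)\,dr .$$
For $0<\ell<\infty$, the kernel of the middle interval is $\sum_{m\in\mathbb Z}(-1)^mq(x+2m\ell,r)$. Hence $\gamma':=-Z_\xi(0-,0)=\int_0^\infty\nu_\ell(r)\phi(-r)\,dr$, where
$$\nu_\ell(r)=\nu(r)\sum_{m\in\mathbb Z}(-1)^m(1-2m^2\sigma)e^{-m^2\sigma}=\frac2\ell\sum_{j\ge0}\alpha_je^{-\alpha_jr}.$$
Here $\sigma=\ell^2/r$ and $\alpha_j=\pi^2(j+\frac12)^2/\ell^2$, and the second series is the eigenfunction expansion. For $\ell=\infty$ we have $\nu_\ell=\nu$. For $\ell=0$ set $\nu_\ell=0$ and $\gamma'=0$. In all cases, the jump relation for the single-layer heat potential gives
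$$\gamma+\gamma'=-\mathcal D(0-).$$

For $\sigma\ge\frac32$ the first series alternates with decreasing terms from $|m|=1$ on. Therefore
$$\nu_\ell/\nu\le1+2(2\sigma-1)e^{-\sigma}\le1+4e^{-3/2}<1.9 .$$
By the second series, $\nu_\ell/\nu$ is a positive combination of the functions $\sigma^{-3/2}e^{-\pi^2(j+1/2)^2/\sigma}$. These increase on $(0,\frac32]$, since $\frac32<\pi^2/6$. So $0\le\nu_\ell\le1.9\,\nu$ everywhere. This proves (7). The statements for $\ell=\infty$ follow from the Poisson formula.

Let $Z^-$ be the Poisson integral of $\phi\mathbf 1_{\tau<0}$. For $\tau>0$ it has source $-k(\tau)(\delta_0+\delta_{-2\ell})$, where
$$k(\tau)=\int_0^\infty(\nu+\nu_\ell)(\tau+r)\,\phi(-r)\,dr\le-\mathcal D(0-),$$
because $\nu+\nu_\ell$ decreases. Thus $Z-Z^-$ vanishes for $\tau\le0$. For $\tau>0$ it equals $\phi$ at $\xi=0$ and has source strength $\mathcal D+k$. Duhamel's formula gives (8). ∎

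## 3. The case $h_2=0$: the lags tend to zero

In Sections 3 and 4, $\rho=1$ and $a$ is fixed, so $\Theta(t)\asymp S(t)\asymp\sqrt t$. By Lemma 1, $f\le0$ outside the zone $\big||n|-S(t)\big|\le C_0$. In particular $\|f^+\|_1\le C$.

**Proposition 4.** *We have $v\le C(1+t^{1/4})$ and $\|f\|_1\le C$. For large $T$, every node with $|m|\le S(T)-C\sqrt{\Theta(T)}$ has switched by time $T$.*

*Proof.* **The bound on $v$.** A positive maximum of $v$ over a time interval $[0,t]$ is attained in the zone. So let $T$ be large, let $|k-S(T)|\le C_0$, and suppose $M=v_k(T)$ is the maximum of $v$ up to time $T$. We must show $M\le C\sqrt\Theta$, where $\Theta=\Theta(T)$.

Fix a large $A$, and put $\theta=A\Theta$ and $T_i=T-i\theta$. Then $S(T_i)=S(T)-iA+o(1)$. On $[T_5,T]$ define
$$U(t)=P_{t-T_5}\big(M-v(T_5)\big)+\int_{T_5}^tP_{t-r}f^-(r)\,dr .$$
Both terms are nonnegative, and $M-v\le U\le M-v+C\sqrt\theta$. Hence $U_k(T)\le C\sqrt\theta$, with $C$ independent of $A$.

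At least $A-C$ nodes $l$ satisfy $S(T_3)+C_0<l<S(T_2)-1$. They are unswitched at time $T_3$. If none switched by time $T_1$, they would all have $f_l^-=1$ on $[T_2,T_1]$, and then $U_k(T)\ge C^{-1}(A-C)\sqrt\theta$. This is impossible for large $A$. So some $l$ with $|l-k|\le C_A$ switches at a time $t_l\in(T_3,T_1]$. By Lemma 1, $M\le C+U_l(t_l)$.

For $0<r\le r'-1$ and $r'\le5\theta$, we have for all $m$
$$p_{m-l}(r)\le\frac{p_0(r)}{p_0(r'-1)}\,p_{m-l}(r'-1)\le C_A\sqrt{\theta/r}\;p_{m-k}(r').\tag{9}$$
The last step uses $p_{m-k}(r')\ge p_{l-k}(1)p_{m-l}(r'-1)$. By (9), the initial term of $U_l(t_l)$ and its integral over $[T_5,T_4]$ are at most $C_AU_k(T)$.

For $t\in[T_4,t_l]$ and any $t'\in[T_5,T_4]$, monotonicity of $\chi$ and $\chi^*$ gives
$$f^-(t)\le f^-(t')+\big(\chi^*(T)-\chi^*(T_5)\big).$$
The bracket has $\ell^1$ norm at most $C_A$, so it contributes at most $C_A\sqrt\theta$ to $U_l(t_l)$. By (9), the term $f^-(t')$ contributes at most $C_A\theta\,(P_{T-t'}f^-(t'))_k$. Its average over $t'$ is at most $C_AU_k(T)$. Altogether $M\le C_A\sqrt\theta$.

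**Unswitched nodes.** Let $T$ be any large time and $\theta=A\Theta(T)$, with a new constant $A$. Let $\mathcal O$ be the set of nodes in $[0,S(T-\theta)-1]$ that are unswitched at time $T$. For every $k$,
$$-C\le v_k(T)\le C\sqrt{\Theta(T)}+\int_{T-\theta}^T(P_{T-r}f^+(r))_k\,dr-\sum_{m\in\mathcal O}y_{k-m}(\theta).\tag{10}$$
Suppose $k\in\mathcal O$ and $S(T)-k\ge B\sqrt\theta$, with $B$ a large constant. By (4) the integral is at most $y_0(\theta)/2$, so (10) fails for large $A$. Hence $\mathcal O\subset[S(T)-B\sqrt\theta,S(T)]$.

Now take $k=\lfloor S(T)\rfloor$. Each term of the sum in (10) is at least $C_B^{-1}\sqrt\theta$, so $\#\mathcal O\le C$. This bounds $\|f\|_1$. ∎

In particular, all nodes switch and $D$ is bounded.

Call a sequence of switching times $T\to\infty$ *quiet* if, for each fixed $A$, eventually all positive nodes switching during $|t-T|\le A\Theta$ lie within $s^{1/5}$ of $s$. Here $s=S(T)$ and $\Theta=\Theta(T)$.

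Along a subsequence of a quiet sequence, the blow-up of $v$ converges to a bounded $V\ge0$, and $D(T+\Theta\tau)\to\mathcal D(\tau)$ almost everywhere. The function $\mathcal D$ is bounded and has slope $-1$ between positive integer jumps.

The boundedly many unswitched nodes in $[0,s-s^{1/5})$ become stationary unit sinks at points $\xi_i\le0$. Therefore
$$Z=V+\sum_i\min\{(-\xi)_+,|\xi_i|\}$$
is bounded and solves $Z_\tau=Z_{\xi\xi}+\mathcal D\delta_0$. The trace $\phi=Z(0,\cdot)=V(0,\cdot)$ is nonnegative, and by Lemma 1 it vanishes at each jump of $\mathcal D$. So Lemma 3, with $\ell=\infty$, applies at each jump.

**Proposition 5.** *The lags are bounded, so every sequence of switching times tending to infinity is quiet. Every jump of $\mathcal D$ equals $1$. For large $n$, we have $t_n>t_m$ whenever $|m|<n$.*

*Proof.* Consider a quiet sequence and a jump of $\mathcal D$ at $\tau_*$. Let $\mathcal B$ be the set of positive nodes producing this jump, and let $T'$ be their first switching time.

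**The jump is at most 2.** Lemma 2 applies at $T'$ with $\Pi=0$. Put $\hat w_n=w_n(T')+C\Theta^{-1/2}(n-s)^2\ge0$. By (6) and Lemma 2(i),
$$\Delta\hat w_n\ge\mathbf 1_{t_n\ge T'}\qquad(0\le n\le s+\tfrac12\sqrt\Theta).\tag{11}$$
By Lemma 2(ii), $\hat w_l=O(s^{2/5}\Theta^{-1/2})=o(1)$ for $l\in\mathcal B$. By convexity, $\hat w=o(1)$ between the nodes of $\mathcal B$. If there were three of them, (11) would fail at the middle one.

**The slope is less than 1.** By (8), from a jump of size $j$ until the next jump,
$$0\le\sqrt\pi\,\phi(\tau_*+r)\le j\sqrt r-\tfrac23r^{3/2}.\tag{12}$$
Every time is preceded by a jump, and $j\le2$. Hence $Z\le\sup\phi\le4/(3\sqrt\pi)$.

Let $2\gamma=-\mathcal D(\tau_*-)$. Then $\mathcal D(\tau_*-r)\le r-2\gamma$. Duhamel's formula from time $\tau_*-2\gamma$ gives
$$0=\sqrt\pi\,\phi(\tau_*)\le\tfrac43-\tfrac23(2\gamma)^{3/2}.$$
So $\gamma\le2^{-1/3}$, and by Lemma 3,
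$$V(\xi,\tau_*)\le2^{-1/3}|\xi|.\tag{13}$$

**No node is overtaken.** Suppose $l\in\mathcal B$, $s-s^{1/5}\le m<l$, and $t_m\ge T'$. We have $\nabla\hat w_{l-1}\le\hat w_l=o(1)$. By (11), $\nabla\hat w_n\le-1+o(1)$ for $0\le n<m$. Thus $V(\xi,\tau_*)\ge|\xi|-C\xi^2$ for $\xi<0$, contradicting (13). So no such pair $m,l$ exists. In particular $\#\mathcal B=1$.

**The lags are bounded.** Suppose $\lambda_k\to\infty$ along a sequence of positive nodes. While $S(t)$ runs through $[k+1,\,k+\min\{\lambda_k,k^{1/6}\}]$, only boundedly many nodes in $[0,k]$ switch, because $\|f\|_1\le C$. So there is a subinterval, of length tending to infinity, during which none of them switches.

Since $D$ is bounded, there is a switching time $T$ with $S(T)$ at bounded distance from the midpoint of this subinterval. These times form a quiet sequence in which $k$ is overtaken, a contradiction.

Hence the lags are bounded. The last assertion now follows by taking $T=t_n$. ∎

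**Proposition 6.** *$\lambda_n\to0$. Equivalently, $t_n=an^2+o(n)$.*

*Proof.* Let $X$ be $\limsup\lambda_n$ or $\liminf\lambda_n$. Blow up at $T=t_n$ along a subsequence with $\lambda_n\to X$. The jumps occur at times $\tau_j=j-X+\lim\lambda_{n+j}$, with $\tau_0=0$. By Proposition 5 and (12), $0<\tau_{j+1}-\tau_j\le\frac32$. Since $D=m+\frac12-S$ on $[t_m,t_{m+1})$ for large $m$,
$$\mathcal D(r)=\tfrac12-\{r\}-X+\sum_j(\mathbf 1_{r\ge\tau_j}-\mathbf 1_{r\ge j}),\tag{14}$$
where $\{r\}$ is the fractional part.

Subtract Duhamel's formulas for $\phi(0)=0$ and $\phi(\tau_{-1})=0$, and send the starting time to $-\infty$. Since $Z$ is bounded,
$$\int\mathcal D(r)k(r)\,dr=0,\qquad k(r)=\frac{\mathbf 1_{r<0}}{2\sqrt{-r}}-\frac{\mathbf 1_{r<\tau_{-1}}}{2\sqrt{\tau_{-1}-r}}.\tag{15}$$
Here $\int k=0$, and $k<0$ on $(-\infty,\tau_{-1})$.

Let $\Phi$ be the $1$-periodic function equal to $\zeta(-\frac12,x)-\zeta(-\frac12)$ on $(0,1]$, where $\zeta(\cdot,\cdot)$ is the Hurwitz zeta function. It is concave on $[0,1]$ and vanishes at the integers. For $0<x\le1$ and integers $A\to\infty$, integration by parts gives
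$$\int_{-A}^x\frac{\frac12-\{r\}}{2\sqrt{x-r}}\,dr=\sum_{m=0}^{A-1}\sqrt{m+x}-\tfrac23(A+x)^{3/2}+\tfrac12(A+x)^{1/2}\longrightarrow\zeta(-\tfrac12,x).$$
So the term $\frac12-\{r\}-X$ contributes $-\Phi(\tau_{-1})$ to (15).

*Case $X=\limsup\lambda_n$.* Then $\tau_j\le j$ for all $j$, and $\tau_{-1}=-1-x$ with $0\le x\le\frac12$. By (14) and (15),
$$0\le\sqrt{1+x}-1-\Phi(1-x),$$
with equality only if $\tau_j=j$ for all $j\le-2$. Since $\zeta(-\frac12)=-0.2078\ldots$, we have $\Phi(\frac12)=(2^{-1/2}-2)\zeta(-\frac12)>\frac14$. For $x>0$, concavity gives $\Phi(1-x)>x/2>\sqrt{1+x}-1$. Hence $x=0$ and equality holds.

*Case $X=\liminf\lambda_n$.* Then $\tau_j\ge j$ for all $j$, and $\tau_{-1}=-1+x$ with $0\le x<1$. Put $\Psi(x)=\sqrt x-\Phi(x)=\zeta(-\frac12)-\zeta(-\frac12,1+x)$. Now (15) gives
$$\Psi(x)\le1-\sqrt{1-x},$$
again with equality only if $\tau_j=j$ for all $j\le-2$. The function $\Psi$ is convex, with $\Psi(0)=0$ and $\Psi(1)=1$. Its endpoint slopes are $\Psi'(0)=-\frac12\zeta(\frac12)=0.730\ldots$ and $\Psi'(1)=1.230\ldots$. For $0<x\le\frac34$ we get $\Psi(x)>\frac23x\ge1-\sqrt{1-x}$. For $\frac34\le x<1$ we get $1-\Psi(x)<2(1-x)\le\sqrt{1-x}$. Hence $x=0$ and equality holds.

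In both cases $\mathcal D=\frac12-\{r\}-X$ for $r<0$. Duhamel's formula from time $-A$ gives $X\sqrt A=O(1)$ as $A\to\infty$. So $X=0$. ∎

## 4. Proof of Theorem A

For an even sequence $\mathbf s=(s_k)$ put
$$R_n(\mathbf s)=cn^2-\beta s_n+\sum_{|k|<n}y_{n-k}(s_n-s_k).$$
By Proposition 5, $R_n(\mathbf t)=0$ for large $n$.

We use the generalized Euler–Maclaurin formula [6, 7]. Let a function be smooth inside an interval with integer endpoints. Near each endpoint, let it have the form $\xi^{-1/2}A(\xi)+B(\xi)$, where $\xi$ is the distance to that endpoint and $A,B$ are smooth. Then its interior Riemann sum of mesh $1/n$, minus its integral, has an asymptotic expansion. Each endpoint term $g\,\xi^\alpha$ contributes $g\,\zeta(-\alpha)n^{-\alpha-1}$.

Our integrands vanish to infinite order at $x=-1$. Where necessary we split at $x=0$. There only the nonsmooth terms contribute, once the term $k=0$ is included.

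### 4.1. An approximate solution

Let $\bar t_k=ak^2+\kappa\sqrt{|k|}+\kappa_0$ and $r_{nk}=a(n^2-k^2)$. Below, $c_1,c_2,\dots$ are constants whose values do not matter. Put
$$F(x)=Y(1-x,a(1-x^2)),\qquad F_1(x)=\Big(\frac{1-x}{48a(1+x)}-\frac18\Big)H(x).$$
Since $W(1,a)=0$, we have $\int F=\beta a-c$. The substitution in (1) gives $\int F_1=\frac c{24a}-\frac\beta8$. With $\xi=1-x$, we have $F=\sqrt\xi\,A(\xi)-\xi/2$, where $A$ is smooth and $A(0)=\sqrt{2a/\pi}$. Also $\sqrt\xi\,F_1$ is smooth at $\xi=0$. By (4) and $\zeta(-1)=-\frac1{12}$,
$$\begin{aligned}\sum_{|k|<n}y_{n-k}(r_{nk})&=n\sum F(k/n)+\frac1n\sum F_1(k/n)+O(n^{-3/2})\\&=(\beta a-c)n^2+\sqrt{\tfrac{2a}\pi}\,\zeta(-\tfrac12)\sqrt n+\frac1{24}+\frac c{24a}-\frac\beta8+\frac{c_1}{\sqrt n}+O(n^{-3/2}).\end{aligned}$$

Now expand $y_{n-k}(\bar t_n-\bar t_k)$ about $r_{nk}$, with increment $\kappa(\sqrt n-\sqrt{|k|})$. By (4) and Euler–Maclaurin, the linear terms sum to
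$$\kappa\sqrt n\int_{-1}^1H(x)(1-\sqrt{|x|})\,dx+\frac{c_2}n+O(n^{-3/2}).$$
Up to $O(n^{-3})$, the quadratic terms sum to $\kappa^2/(2n)$ times a Riemann sum of $\Gamma_t(1-x,a(1-x^2))(1-\sqrt{|x|})^2$. This function has bounded variation, so they give $c_3/n+O(n^{-2})$. The cubic remainders sum to $O(n^{-5/2})$ by (3).

The definitions of $\kappa$ and $\kappa_0$ cancel the terms of orders $\sqrt n$ and $1$. Therefore
$$R_n(\bar{\mathbf t})=c_1n^{-1/2}+c_4n^{-1}+O(n^{-3/2}).\tag{16}$$

### 4.2. Stability

Put $d_k=t_k-\bar t_k$, which is $o(k)$ by Proposition 6. Apply the mean value theorem to $R_n(\mathbf t)-R_n(\bar{\mathbf t})$, grouping $k$ with $-k$. This gives
$$\sum_{k=0}^nJ_{nk}d_k=R_n(\bar{\mathbf t}),\qquad J_{nn}=\beta-\sum_{k=0}^{n-1}J_{nk}.\tag{17}$$
For $0<k<n$, the coefficient $J_{nk}$ is the value of $p_{n-k}+p_{n+k}$ at a time $r_{nk}+o(n)$. For $k=0$ it is half of that value.

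Let $\tilde H(x)=H(x)+H(-x)$, so that $\tilde H\asymp(1-x)^{-1/2}$ on $[0,1)$. By (3) and (4), uniformly in $0<k<n$,
$$J_{nk}=\frac1n\tilde H\Big(\frac kn\Big)\Big(1+\frac{o(1)}{n-k}\Big),\tag{18}$$
and the same holds for $k=0$ with a factor $\frac12$. Euler–Maclaurin and (1) then give
$$J_{nn}=\frac{-\zeta(\frac12)+o(1)}{\sqrt{8\pi an}},\qquad J_{n+1,n}=\frac{1+o(1)}{\sqrt{8\pi an}}.\tag{19}$$

The function $\tilde H$ is increasing. To see this, put $x=\tanh(\sigma/2)$ and $z=\sinh\sigma/(4a)$. Then $\tilde H$ is proportional to $\cosh(\sigma/2)\,e^{-\cosh\sigma/(4a)}\cosh z$, and
$$\partial_\sigma\log\tilde H=\frac x2(1+z\tanh z)+\frac{z\tanh z}{2x}-z\ge\sqrt{z\tanh z\,(1+z\tanh z)}-z\ge0 .$$
The last inequality is equivalent to $\sinh z\cosh z\ge z$. Moreover $(\log\tilde H)'\sim\frac1{2(1-x)}$ as $x\to1$. Hence
$$\partial_n\log\big(n^{-1/4}\tilde H(k/n)\big)\le-\frac1{C(n-k)}.$$

Put $A_{nk}=n^{3/4}J_{nk}$. The last inequality, (18), (19) and $-\zeta(\frac12)>1$ show that, for large $n$,
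$$A_{nk}\ge A_{n+1,k}>0\qquad(0\le k\le n).$$
Define
$$(\mathcal Ad)_n=A_{n+1,n+1}d_{n+1}-\sum_{k=0}^n(A_{nk}-A_{n+1,k})d_k .$$
This is the increment in $n$ of $n^{3/4}\sum_kJ_{nk}d_k$. By (16) and (17), $|(\mathcal Ad)_n|\le Cn^{-3/4}$.

Let $\psi_0=1$ and $\psi_k=k^{-1/2}$ for $k\ge1$. Then
$$\sum_{k=0}^nJ_{nk}\psi_k=\beta\psi_n+\sum_{k=0}^{n-1}J_{nk}(\psi_k-\psi_n)=\frac1{\sqrt n}\int_{-1}^1\frac{H(x)}{\sqrt{|x|}}\,dx+\frac{c_5}n+o(n^{-3/2}).$$
Here the main term of (18) is handled by Euler–Maclaurin. Its error term contributes $o(n^{-3/2})\sum_k((n-k)(1+k))^{-1/2}=o(n^{-3/2})$. Thus $(\mathcal A\psi)_n\ge C^{-1}n^{-3/4}$ for all $n\ge n_1$, if $n_1$ is large.

Choose $C'$ so large that $C'\psi\pm d\ge0$ on $[0,n_1]$ and $\mathcal A(C'\psi\pm d)\ge0$ for $n\ge n_1$. By the signs of the coefficients of $\mathcal A$, induction gives $|d_n|\le C'n^{-1/2}$. This is the expansion of $t_n$.

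### 4.3. The gradient

We have $\nabla w_n(t_n)=c(2n+1)+\sum_{|k|<n}\nabla y_{n-k}(t_n-t_k)$. By (3) and the expansion, replacing $t_n-t_k$ by $r_{nk}$ costs $O(n^{-1/2})$. By (4), $\nabla y_m=Y_x+\frac12\Gamma+O(1/t)$ for $m\ge1$.

The function $Y_x(1-x,a(1-x^2))$ has integral $-2c$, since $W_x(1,a)=0$, and has value $-\frac12$ at $x=1$. As in [1, §6], Euler–Maclaurin gives
$$\nabla w_n(t_n)=c(2n+1)-2cn+\tfrac14+\tfrac\beta2+O(n^{-1/2})=\tfrac34+O(n^{-1/2}).$$
This completes the proof of Theorem A. ∎

## 5. Proof of Theorem B

Fix $\rho\ge3$. We must prove the assertions for all large $a$. Constants $C$ depend only on $\rho$ unless indicated otherwise.

The main danger is that nodes left far behind the front switch later. We show that the lags are positive on average, and that this forces $w$ to grow linearly behind the front.

Put $T_0=0$, and let $T_{j+1}$ be the first switching time after $T_j+1$. *Burst $j$* is the set of positive nodes that switch during $[T_j,T_j+1]$.

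By (1), $\beta\asymp a^{-1/2}$. Until a nonzero node switches, every $n\ne0$ satisfies
$$w_n\ge\max\{c,\sqrt{t/\pi}-C\}-\beta t,$$
while $w_1\le c+C\sqrt t-\beta t$. So burst $0$ is empty, and $s_*\le S(T_1)\le C$ for some $s_*=s_*(\rho)\in(0,1]$. Put $\Theta_0=2as_*$, $\Theta_j=\Theta(T_j)$ for $j\ge1$, and $\varepsilon=1/300$.

**Proposition 7.** *There are positive constants $M,K,L,\eta$, depending only on $\rho$, such that the following hold for all large $a$ and all $j\ge0$.*

*(a) Burst $j$ has at most two nodes, and each satisfies*
$$-\tfrac{10}{29}D(T_j-)-\tfrac12-\varepsilon\le\lambda_k\le L .$$

*(b) We have $\eta\Theta_j\le T_{j+1}-T_j\le M\Theta_j$. For $t\in[T_j,T_{j+1}]$, we have $v_n(t)\le M\sqrt{\Theta_j}$ in the zone $\big||n|-S(t)\big|\le L+1$.*

*(c) We have $|D|\le K$ on $[T_j,T_{j+1})$.*

This implies Theorem B. Indeed, all lags lie in $[-C_0,L]$. So for $n\ge C_0$, the number of switching nodes in $[1,n]$ lies between the numbers of positive nodes switched by the times $a(n-C_0)^2$ and $a(n+L)^2$. By (c), both are $n/\rho+O(1)$.

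*Proof.* The constants are chosen in the order $M\ge1$, $K$, $L\ge C_0+1$, $\eta$, and then $a$ is taken large. A constant $C_L$ may depend on $M,K,L$, but not on $\eta$ or $a$. The symbol $o(1)$ refers to $a\to\infty$ and is uniform in $j$.

The case $j=0$ holds because $T_1\asymp a$ and $\|f\|_1\le C$ before $T_1$. Assume (a)–(c) for the indices below $j$, and write $T=T_j$, $s=S(T)$, $\Theta=\Theta_j$. By (b), $\Theta\le C_M\Theta_{j-1}$. So no node switches during $(T-\eta\Theta/C_M,T)$, after enlarging $C_M$.

**Step 1. A corrector.** For $0\le\sigma\le s$, define the temporal and spatial discrepancies
$$D_1(\sigma)=\tfrac\rho2\#\{k:t_k<T,\ S(t_k)\le\sigma\}-\sigma,\qquad D_2(\sigma)=\tfrac\rho2\#\{k:t_k<T,\ |k|\le\sigma\}-\sigma .$$
Then $|D_1|\le K$ and $|D_2|\le C_L$. For $t\le T$ put
$$\Pi_n(t)=\int_{\min\{|n|,S(t)\}}^{S(t)}D_2(\sigma)\,d\sigma,\qquad z=v-\Pi,\qquad b=f+\Delta\Pi .$$
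Using $\Delta=\Lambda*\partial_x^2$, we find for $t<T$
$$b_n=\rho\big(\mathbf 1_{t_n\le t}-\mathbf 1_{t_n<T,\,|n|\le S}\big)+D_2(S)\big(\Lambda(n-S)+\Lambda(n+S)\big).\tag{20}$$
So $b$ is supported in the zone, $\|b\|_1\le C_L$, and $\sum b_n=2D$. Also $|\dot\Pi_n|\le C_L\Theta(t)^{-1}\mathbf 1_{|n|<S}$, so $\|\dot\Pi\|_1\le C_L(a^{-1}+\Theta(t)^{-1})$. Thus Lemma 2 applies at $T$ with $Q=C_L$.

We have $\dot z-\Delta z=b-\dot\Pi$. For $|n|<S-1$, the barrier
$$B_n(t)=C_L\Theta(t)^{-1}(S^2-n^2)_+\le C_La^{-1}(S-|n|)_+$$
satisfies $\dot B-\Delta B\ge|\dot\Pi|$. In the zone, $|\Pi|\le C_L$. Lemma 1, (b), and the maximum principle off the zone give, for $t\le T$,
$$-C_L-B\le z\le M\sqrt{\max\{\Theta(t),\Theta_0\}}+C_L+B.\tag{21}$$

**Step 2. The discrepancy $D_1$ has small mean.** Fix $A\ge1$, let $2A\le\sigma_0\le s$, and put $\theta=2a\sigma_0A$. Test the equation for $z$ with
$$\varphi_n=\min\big\{1,\big(2-\big||n|-\sigma_0\big|/\sqrt\theta\big)_+\big\}$$
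over the times when $S\in[\sigma_0-A,\sigma_0]$. This time interval has length at most $\theta$.

For large $a$, we have $\varphi=1$ on the support of $b$, and $|z|\le2M\sqrt{2a\sigma_0}$ on the supports of $\varphi$ and $\Delta\varphi$. Moreover $\|\varphi\|_1\le C\sqrt\theta$, $\|\Delta\varphi\|_1\le C/\sqrt\theta$, and $\|\dot\Pi\|_1=o(1)$. Since $dt=2a\sigma\,d\sigma$, we obtain
$$\Big|\int_{\sigma_0-A}^{\sigma_0}D_1(\sigma)\frac\sigma{\sigma_0}\,d\sigma\Big|\le CM\sqrt A .\tag{22}$$

First take $A=1$ and $\sigma_0=s$. Since $D_1\le D(T-)+1$ on $[s-1,s]$,
$$D(T-)\ge-CM .\tag{23}$$
For $s<2$ this is trivial.

Next choose $A\ge2$ with $CM\sqrt A+K\le\varepsilon A$. For $\sigma_0\ge A^2$, removing the weight in (22) costs at most $K$. Summing over consecutive windows gives
$$\Big|\int_x^sD_1\Big|\le\varepsilon(s-x)+C_{M,K}\qquad(0\le x\le s).\tag{24}$$

**Step 3. The corrector grows linearly.** Let $0\le n\le s$ and $d=s-n$. In this step, $O(1)$ depends only on $\rho,M,K$. With $s_k=S(t_k)$,
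$$\Pi_n(T)=\int_n^sD_1+\rho\sum_{k>0,\ t_k<T}E_k,\qquad E_k=\int_n^s(\mathbf 1_{k\le\sigma}-\mathbf 1_{s_k\le\sigma})\,d\sigma .$$
Let $D^{(k)}$ be the value of $D$ just before the pair $\pm k$ is counted, with simultaneous pairs counted one after another. If $k$ belongs to burst $i$, then $D^{(k)}\ge D(T_i-)$.

If $n+K\le s_k\le s-C_0$, then (a) and (c) give
$$E_k=\min\{\lambda_k,s_k-n\}\ge-\tfrac{10}{29}D^{(k)}-\tfrac12-\varepsilon .$$
If $s_k\le n-C_0$, then $E_k=0$. By (c) there are $O(1)$ other nodes, and they have $E_k\ge-C_0$.

Let $\sum'$ run over $k>0$ with $n<s_k<s$. The changes of $D_1$ and of $\frac12D_1^2$ over $[n,s]$ are bounded. Therefore
$$\rho\sum\nolimits'1=d+O(1),\qquad -\int_n^sD_1+\sum\nolimits'\big(\rho D^{(k)}+\tfrac12\rho^2\big)=O(1).$$
Combining these facts with (24) and $\rho\ge3$,
$$\Pi_n(T)\ge\frac{19}{29}\int_n^sD_1+\Big(\frac{5\rho}{29}-\frac12-\varepsilon\Big)d-O(1)\ge\frac d{100}-O(1).\tag{25}$$

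**Step 4. Positivity behind the front.** Consider the time interval $[T-\sqrt\Theta,T)$. It contains no switching, and $S=s-o(1)$ on it. By (20), $z+B$ is a supersolution of the heat equation for $|n|\le s-2$.

For $\sigma\ge s-2$ we have $|D_2(\sigma)-D(T-)|\le C$, by Lemma 1. So $z+B\ge-C_K$ on the lateral boundary. Initially $z+B\ge-C_L$, by (21).

A random walk started at distance at most $d$ from the boundary avoids it for time $\sqrt\Theta$ with probability at most $Cd\,\Theta^{-1/4}$. Hence $z_n(T)\ge-C_K-o(1)d$. Together with (25), this gives
$$w_n(T)\ge\big(\tfrac1{100}-o(1)\big)d-C_{M,K}.$$
The last constant does not depend on $L$. We can therefore choose $L$ so that
$$w_n(T)\ge d/200\qquad\text{whenever }n\ge0\text{ and }d=s-n\ge L-1 .\tag{26}$$

**Step 5. The burst is local and isolated.** Let $k>0$ switch at time $T$. By (26), $s-k<L-1$. Let another node $l>0$ switch at time $T+r$, where $0\le r\le\eta\Theta$ and $\eta\le\eta_0$.

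Lemma 2(ii) gives $w_l(T)\le C_L\sqrt\eta\,|l-k|$. If $s-l\ge L-1$, then $|l-k|\le2(s-l)$, and this contradicts (26) once $\eta$ is small. Fix such an $\eta$.

Then $s-l<L-1$, so $r\le C_L$. Hence $y_{l-k}(r)\le C_L\Theta^{-1/2}$, which forces $r=o(1)$. Consequently $T_{j+1}-T\ge\eta\Theta$, and every node $l$ of the burst satisfies
$$\lambda_l=s-l+o(1)\le L,\qquad w_l(T)=o(\Theta^{-1/2}).\tag{27}$$

**Step 6. Blow-up.** Suppose that one of the remaining assertions fails along a sequence $a\to\infty$, with $j$ allowed to vary. Extend $z$ by $0$ for $t<0$, and by $\tilde w-W-\omega-\Pi(T)$ for $t\ge T$.

Along a subsequence, $s/\sqrt\Theta\to\ell\in[0,\infty]$ and the blow-up of $z$ converges to some $Z$. By (21), $0\le Z\le M$ for $\tau\le0$. By (20) and (27), $Z$ satisfies the hypotheses of Lemma 3. For $\tau$ positive or close to $0$,
$$\mathcal D(\tau)=\lim D(T-)-\Sigma(\tau),\qquad \Sigma(\tau)=\lim\big(\sqrt{s^2+2s\tau}-s\big).$$
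For $\tau\ge0$ we have $\Sigma(\tau)\ge\sqrt{s_*^2+2s_*\tau}-s_*$. If $n-s$ is bounded, then $\Theta^{-1/2}\tilde w_n(T+\Theta\tau)\to\phi(\tau)$. By (8),
$$\phi(\tau)\le-\int_0^\tau G(\tau-r)\Sigma(r)\,dr .\tag{28}$$

*The burst has at most two nodes.* At most $C(K+r/\Theta)$ nodes switch during $[T-r,T)$, and none do if $r<\eta\Theta/C_M$. By (2) and (3), $\ddot{\tilde w}=O(\Theta^{-3/2})$ for $t\ge T$. So the convergence to $\phi$ holds in $C^1[0,1]$, and $\phi'$ is Lipschitz there. By (28), $\phi(\tau)\le-C^{-1}\tau^{3/2}$ on $[0,1]$. Therefore $\phi'(0+)<0$.

Suppose the burst contains $l_1<l_2<l_3$. Let $g$ vanish outside $(l_1,l_3)$, equal $1$ at $l_2$, and be linear in between. Summation by parts, (27) and (6) give
$$o(\Theta^{-1/2})=\sum_ng_n\Delta w_n(T)=\sum_ng_n\big(1-\rho\chi_n(T-)\big)+\Theta^{-1/2}\big(\phi'(0+)+o(1)\big)\sum_ng_n .$$
The first sum on the right lies in a finite set depending only on $\rho$ and $L$. So it is eventually zero. Then $\phi'(0+)=0$, a contradiction.

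*The lower bound in (a).* Let $k$ belong to the burst. By (6), Lemma 2(i) and the absence of recent switchings, $\Delta w_n(T)\le1+O(\Theta^{-1/2})$ for $k\le n\le s+\sqrt\Theta$. Also $\nabla w_{k-1}(T)\le w_k(T)=o(1)$. Summing twice,
$$w_n(T)\le\tfrac12(n-k)(n-k+1)\big(1+O(\Theta^{-1/2})\big)+o(1+n-k).$$
By (5), $W(n,T)\ge\frac12(n-s)^2(1-\Theta^{-1/2})$ for $s\le n\le s+\sqrt\Theta$. Subtracting and passing to the limit,
$$Z(\xi,0)\le(\liminf\lambda_k+\tfrac12)\,\xi+O(\xi^2)\qquad(0<\xi<1).$$
So $\liminf\lambda_k+\frac12\ge\gamma\ge-\frac{10}{29}\mathcal D(0-)$, by (7). This gives (a).

*The upper bounds in (b).* Until time $T_{j+1}$, the function $w$ differs from $\tilde w$ only by the terms of the burst and of its mirror image. For bounded $n-s$ and bounded $\tau$ with $T+\Theta\tau\le T_{j+1}$, (28) gives
$$\Theta^{-1/2}w_n(T+\Theta\tau)\le\int_0^\tau G(\tau-r)\big(2\rho-\Sigma(r)\big)\,dr+o(1)\le\sqrt\tau\big(3\rho-\tfrac13\Sigma(\tau/2)\big)+o(1).$$
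The right side is negative at some $\tau=M_0(\rho)$. Since $w\ge0$, we get $T_{j+1}-T\le M_0\Theta$. Since $v\le w+C$, (b) holds if $M\ge M_0+3\rho\sqrt{M_0}+1$. This condition involves only $\rho$.

*Assertion (c).* By (7), $D(T-)\le o(1)$, so $D\le2\rho+1$ on $[T,T_{j+1})$. By (23) and (b), $D\ge-CM-M$ there. So (c) holds with $K$ depending only on $\rho$ and $M$.

Thus none of the assertions fails along the sequence. This contradiction completes the induction and proves Theorem B. ∎
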